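\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{slashed}
\usepackage{hyperref}
\newcommand{\Eqref}[1]{Eq.~\eqref{#1}}
\providecommand{\tr}{}
\renewcommand{\tr}{\operatorname{tr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{result}{Result}

\begin{document}
\title{Light fermions without flavour symmetry: How strong can quantum gravity be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The observed fermions are far lighter than the Planck mass, so quantum gravity must not drive their self-interactions to criticality. Renormalisation Group studies of selected four-fermion couplings have found that gravity by itself passes this test at any coupling strength. Here we include all pointlike four-fermion interactions of $N$ Weyl fermions. Gravity enters their flow through a scaling dimension $A$ and a source term $e$. Within this truncation we prove that an infrared attractive fixed point exists if and only if $A>0$ and $144\,e<(N+11)A^2$. Beyond this bound every fixed point has a relevant direction, and for $A>0$ almost every trajectory diverges at a finite scale. The same bound applies to the 2751 four-fermion couplings of the Standard Model with three generations. For running gravitational couplings, we find explicit regions of initial conditions that preserve and that break chiral symmetry. A published fixed point for gravity with Standard Model matter satisfies the bound by a wide margin.
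\end{abstract}

\section{How to test quantum gravity with light fermions}
Planck-scale physics is out of direct experimental reach, but it has to reproduce what we know about matter at low energies. One such fact is that fermions are light. If metric fluctuations caused chiral symmetry breaking ($\chi$SB), we would expect Planckian fermion masses instead. This observation was turned into a test of quantum gravity in \cite{Eichhorn,EG}. In the functional Renormalisation Group (RG), the onset of $\chi$SB appears as a divergence of four-fermion couplings. For $N_f$ Dirac fermions with two chirally symmetric couplings $\lambda_\pm$, four real fixed points were found at any value of the Newton coupling. Whether fermions stay light then depends on the initial conditions. These are supplied by a fixed point in asymptotic safety \cite{AS}, and by the microscopic theory in an effective description with a UV cutoff $\Lambda$.

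The conclusion has since been extended to general regulators \cite{MP} and to a Yukawa sector \cite{EH}. Gauge fields can trigger $\chi$SB \cite{BES,BER}, but metric fluctuations alone have not been found to do so in these truncations. Two studies are closest to ours. For fermions with a global colour symmetry, the most symmetric fixed point loses its stability in a collision at strong gravitational coupling. Another fixed point takes over, and the fermions can stay light \cite{BER}. Such stability trading also occurs for a representative set of Standard Model operators \cite{EGR}. That work observes that operators which break the symmetry of the kinetic term can become relevant, and again finds no evidence for critical behaviour.

All of these studies keep a subset of the four-fermion couplings. However, flavour symmetry is broken in the Standard Model, and a UV completion has no need to respect it. Here, we will keep all couplings. We show that stability trading then disappears: there is a sharp bound on the strength of gravity, beyond which no stable fixed point is left and $\chi$SB is generic. Below the bound, we show that light fermions survive arbitrary flavour-violating perturbations of an explicit size.

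Our statements are exact within the pointlike truncation and are not claims about the untruncated theory. As in \cite{Eichhorn,EG}, we take a divergent coupling as the signal of $\chi$SB, without identifying the condensate. Effects of background curvature \cite{GM} and of instantons \cite{HPY} are not included.

\section{How to include all four-fermion interactions}
We use the Wetterich equation \cite{Wetterich} for the effective action at the scale $k$, with $t=\ln k$. Our truncation contains the metric in Landau-DeWitt gauge, $N\geq2$ minimally coupled left-handed Weyl fermions $\psi_{i\alpha}$, and the most general Lorentz-invariant four-fermion term without derivatives,
\begin{equation}
U=\sum_{ijkl}K_{ij,kl}\,S_{ij}\bar S_{kl}+w+\bar w,\qquad S_{ij}=\tfrac12\epsilon^{\alpha\beta}\psi_{i\alpha}\psi_{j\beta}.
\end{equation}
A bar denotes the Hermitian conjugate in Lorentzian signature. Let $F$ exchange the factors of $\mathbb C^N\otimes\mathbb C^N$, and let $P=\frac12(1+F)$. Then $K$ is a Hermitian operator with $K=PKP$, and $w$ is a Lorentz scalar that is quartic in $\psi$ alone.

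Fierz identities are taken care of if we regard polynomials in $\psi$ as states of a fermionic Fock space, with the $\psi_{i\alpha}$ as orthonormal one-particle states. Then $w$ is a four-particle state of spin zero. Multiplication by $S_{ij}$ is an operator $B_{ij}^\dagger$, and its adjoint is a second derivative with $B_{ij}S_{kl}=P_{ij,kl}$. We define
\begin{equation}
(X\circ Y)_{ij,kl}=\sum_{pq}X_{ip,kq}Y_{jq,lp},\qquad
\cK=\sum_{ijkl}K_{ij,kl}B^\dagger_{ij}B_{kl},\qquad
\rho_{ij,kl}=\langle w|B^\dagger_{kl}B_{ij}|w\rangle .
\end{equation}
Note that $\rho\geq0$ and $\tr K\rho=\langle w|\cK|w\rangle$. For $K=P$, the operator $\cK$ is the sum over all pairs of particles of the projector $\frac14-\vec s_1\cdot\vec s_2$ onto spin zero. For four particles of total spin zero, the six products $\vec s_1\cdot\vec s_2$ add up to $-\frac32$. Hence
\begin{equation}
\cK w=3w\quad\text{for }K=P,\qquad \tr\rho=3\langle w|w\rangle. \label{three}
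\end{equation}

With a suitable real normalisation of the dimensionless couplings $u=(K,w)$, the $\beta$ functions read
\begin{equation}
\begin{aligned}
\partial_tK&=AK+4P(K\circ K)P-4K^2-4\rho-eP,\\
\partial_tw&=Aw-4\,\cK w .
\end{aligned}\label{flow}
\end{equation}
We abbreviate this as $\partial_tu=\beta(u)=Au+Q(u)-eP$, writing $P$ also for $(P,0)$. The three terms arise as follows.

The source term comes from the coupling of the kinetic term to the metric. It is therefore ${\rm U}(N)$ invariant, and $P$ is the only invariant coupling.

The linear term is the same for all operators, as shown in \cite{ER}. Indeed, at vanishing external momenta the one-graviton vertex is a combination of $\gamma^\mu p^\nu h_{\mu\nu}$ and $\slashed p\,h^\mu_\mu$. It vanishes for the transverse traceless mode. For the scalar mode it is proportional to $\slashed p$, which cancels the spinor structure of the adjacent propagator. The other vertices in these diagrams come from $\sqrt g\,U$, so each diagram multiplies $U$ by a number.

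The quadratic term is a fermion loop with two vertices. Each propagator joins a $\psi$ to a $\bar\psi$, and the angular average of $p_{\alpha\dot\alpha}p_{\beta\dot\beta}$ is proportional to $\epsilon_{\alpha\beta}\epsilon_{\dot\alpha\dot\beta}$. If the two propagators are antiparallel, only $K$ contributes and we obtain a multiple $\alpha_1$ of $P(K\circ K)P$. If they are parallel, we obtain a multiple $\alpha_2$ of $\sum_{pq}(\bar B_{pq}U)(B_{pq}U)$. This expression has the $K$-component $K^2+\rho$ and the $w$-component $\cK w$. We fix $\alpha_1$ and $\alpha_2$ from the known flow \cite{GJW,EG} for $N_f=N/2$ Dirac fermions,
\begin{equation}
\begin{aligned}
\beta_{\lambda_-}&=A\lambda_-+c\,\bigl[(N_f-1)\lambda_-^2+N_f\lambda_+^2\bigr]-e/c,\\
\beta_{\lambda_+}&=A\lambda_++c\,\bigl[3\lambda_+^2+2(N_f+1)\lambda_+\lambda_-\bigr]+e/c,
\end{aligned}\label{known}
\end{equation}
where $c$ is a positive threshold function. This model corresponds to $K_{ij,kl}=y_{ij}P_{ij,kl}$. Here $y_{ij}=c\lambda_-$ if $i$ and $j$ stem from Dirac components of equal chirality. Otherwise $y_{ij}=-c\lambda_+$, since charge conjugation reverses the sign of a current. A running of $c$ is absorbed into $A$. For such $K$, our two structures contribute
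\[
\tfrac14\alpha_1\bigl[(y^2)_{ij}+y_{ij}(y_{ii}+y_{jj})+y_{ij}^2\bigr]+\alpha_2\,y_{ij}^2
\]
to $\partial_ty_{ij}$. The first line of \Eqref{known} gives $\alpha_1=4$ and $\alpha_2=-4$, and the second line is then reproduced as a check.

The four-fermion couplings do not feed back into $A$ and $e$ \cite{EG,MP}. We treat $A\in\mathbb R$ and $e>0$ as free parameters, so that our results do not depend on the details of the graviton propagator or the regulator. For the Einstein-Hilbert truncation with a linear regulator, Eqs.~(4.9)--(4.12) of \cite{BCER} give $c=1/8\pi^2$ and
\begin{equation}
A=2+\frac G\pi\left(\frac{z_0}{4}+\frac{5z_0^2}{24}-\frac{5z_2^2}{8}\right),\qquad
e=\frac{5G^2z_2^3}{64\pi^2},\qquad z_2=\frac1{1-2\lambda},\quad z_0=\frac1{1-\frac43\lambda}. \label{values}
\end{equation}
Here $G$ and $\lambda$ are the dimensionless Newton coupling and cosmological constant, and $A$ includes the fermion anomalous dimension $\eta_\psi$.

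Like one-loop flows of scalar couplings \cite{WZ}, \Eqref{flow} is a gradient flow. To see this, expand $K=\sum\kappa_{\mu\nu}X_\mu\otimes X_\nu$ in an orthonormal basis of Hermitian matrices. The matrix $\kappa$ is real and symmetric, $\tr\kappa^2=\tr K^2$, and $\circ$ is the matrix product of the $\kappa$'s. With the norm $\|u\|^2=\tr K^2+2\langle w|w\rangle$ we thus have $\beta=\nabla\cE$, where
\begin{equation}
\cE=\tfrac12A\|u\|^2-e\tr K+\tfrac13\langle u,Q(u)\rangle,\qquad
\langle u,Q(u)\rangle=4\tr\kappa^3-4\tr K^3-12\tr K\rho. \label{pot}
\end{equation}
By \Eqref{three}, $|\langle u,Q(u)\rangle|\leq8\|K\|^3+36\|K\|\langle w|w\rangle=18\|K\|\|u\|^2-10\|K\|^3$. The maximum over $\|K\|$ is $12\sqrt{3/5}\,\|u\|^3$, so for every $N$
\begin{equation}
|\langle u,Q(u)\rangle|\leq10\,\|u\|^3. \label{ten}
\end{equation}
The stability matrix $H_u=\partial\beta/\partial u$ is self-adjoint and affine in $u$. We call a fixed point IR attractive if $H_u>0$, and stable if $H_u\geq0$, i.e., if it has no relevant direction.

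\section{Restricting the strength of gravitational fluctuations}
We ask for which $A$ and $e$ a stable fixed point exists. Since $Q(P)=(N-1)P$, the ${\rm U}(N)$-symmetric shifted Gaussian fixed point, cf.~\cite{EH,EGR}, is real at any gravitational coupling:
\begin{equation}
u_*=xP,\qquad (N-1)x^2+Ax=e,\qquad x>0. \label{sgfp}
\end{equation}

\begin{result}
The stability matrix at $u_*$ has the following complete set of eigenvalues $-\theta$. The last two columns count real directions, without any imposed symmetry and for the Standard Model (SM) with $N=45$.
\end{result}
\begin{center}
\begin{tabular}{llll}
\hline
direction & $-\theta$ & no symmetry & SM\\
\hline
$\delta K=P$ & $A+2(N-1)x$ & $1$ & $1$\\
$\delta K=(X\otimes1+1\otimes X)P$, $\tr X=0$ & $A+(N-2)x$ & $N^2-1$ & $44$\\
$\tr_2\delta K=0$ & $A-4x$ & $N^2(N-1)(N+3)/4$ & $1782$\\
$\delta w$ & $A-12x$ & $N^2(N^2-1)/6$ & $924$\\
\hline
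\end{tabular}
\end{center}

\noindent\emph{Proof.} Let $D=\delta K$ and let $D_1=\tr_2D$ be its partial trace. From $1\circ D=1\otimes D_1$ and $F\circ D=D$ we find
\[
HD=(A-4x)D+2x\,(D_1\otimes1+1\otimes D_1)P.
\]
For $D=(X\otimes1+1\otimes X)P$ we have $D_1=\frac12[(N+2)X+\tr X]$. The orthogonal complement of these $D$ is given by $D_1=0$. This yields the first three rows, and the last follows from \Eqref{three}. The $w$'s form the ${\rm U}(N)$ representation with Young diagram $(2,2)$, of complex dimension $N^2(N^2-1)/12$.

The SM has $2751$ real four-fermion couplings, including those that violate baryon number \cite{count}. Of type $w$ are the operators $quqd$ and $lequ$ (two structures each), $qqql$ and $duue$. They carry $2\,(4\cdot81+57+81)=924$ real couplings. The traceless gauge-invariant matrices $X$ span $5\cdot9-1=44$ dimensions. \hfill$\square$

\medskip
Thus the operators $w$, which \Eqref{known} does not contain, are the first to become relevant. They include proton-decay operators, whose scaling dimension $A$ \cite{ER} is lowered by $12x$ through the induced interaction.

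It remains to decide whether another fixed point takes over. To cover gauge theories, we restrict the flow to couplings invariant under a compact group $\cG\subset{\rm U}(N)$, while neglecting gauge-field fluctuations for now. We write $\mathbb C^N=\bigoplus_aV_a\otimes\mathbb C^{n_a}$, with inequivalent irreducible representations $V_a$ of dimension $d_a$, and assume
\begin{equation}
n_a\geq2,\qquad d_a\leq n_a+5\qquad\text{for all }a. \label{hyp}
\end{equation}
This holds if no symmetry is imposed, and for the SM gauge group with three generations, where $n_a=3$ and $d_a\leq6$. In both cases $\cG$ admits a non-zero $w$. We set $\nu=12$ if $\cG$ admits a non-zero $w$, and $\nu=4$ otherwise. Our main result is the following.

\begin{result}
Assume \Eqref{hyp}. If $A>\nu x$, then $u_*$ is IR attractive and every other fixed point has a relevant direction. If $A<\nu x$, then every fixed point has a relevant direction. An IR attractive fixed point exists if and only if
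\begin{equation}
A>0\qquad\text{and}\qquad \nu^2e<(N+\nu-1)A^2. \label{bound}
\end{equation}
\end{result}

\noindent\emph{Proof. Step 1: Reduction to symmetric fixed points.} We use Michel's argument for scalar theories \cite{Michel}, allowing for marginal directions. Since $\beta$ is quadratic,
\begin{equation}
\beta(u_1)-\beta(u_2)=\tfrac12(H_{u_1}+H_{u_2})(u_1-u_2). \label{mid}
\end{equation}
If $u_1$ and $u_2$ are stable fixed points, both stability matrices therefore annihilate $u_1-u_2$. Hence an IR attractive fixed point is the only stable one. Together with Result 1, this proves the first claim.

In general, $\beta(u_1)=0$ then implies $Q(u_1-u_2)=0$, so the segment between $u_1$ and $u_2$ consists of stable fixed points. The set of stable fixed points is thus closed and convex. If it is not empty, we can average over the group $\prod_a{\rm U}(n_a)$, which commutes with $\cG$. This gives a stable fixed point invariant under $\cG\times\prod_a{\rm U}(n_a)$. It has $w=0$, because the overall phase of $\psi$ rotates $w$.

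We will show that this fixed point is $K=xP$. If $A>4x$, this follows from the uniqueness just proved, applied to the subspace $w=0$. We therefore assume $A\leq4x$.

By Schur's lemma $K=MP$, where $M$ commutes with $F$ and acts on the species $a,b$ as $M_{ab}\otimes1$. Here $M_{ab}$ is a Hermitian $\cG$-invariant operator on $V_a\otimes V_b$. For $a=b$ this uses ${\rm Sym}^2(V\otimes\mathbb C^n)=({\rm Sym}^2V\otimes{\rm Sym}^2\mathbb C^n)\oplus(\wedge^2V\otimes\wedge^2\mathbb C^n)$. Let $f$ be the exchange operator on $V_a\otimes V_a$, and put
\[
N_a=n_ad_a,\qquad m_{ab}=\frac{\tr M_{ab}}{d_ad_b},\qquad s_a=\frac{\tr(M_{aa}f)}{d_a}.
\]
Then
\begin{equation}
\tr K=\tfrac12\sum_{ab}N_aN_b\,m_{ab}+\tfrac12\sum_aN_as_a. \label{trK}
\end{equation}

\emph{Step 2: The fixed-point equation.} Fix a species $a$, and write $d,n,m,s$ for $d_a,n_a,m_{aa},s_a$. Let $R=M_{aa}$ and $\tilde R=Rf$. On the multiplicity spaces we have $1\circ1=n_b$, $1\circ F=F\circ1=1$ and $F\circ F=F$. On the range of $P$, exchanging the multiplicity indices is equivalent to applying $f$. Since $n\geq2$, the $aa$ block of $\beta=0$ is equivalent to
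\[
e=AR+\sum_bn_b\,M_{ab}\circ M_{ab}+R\circ\tilde R+\tilde R\circ R+(\tilde R\circ\tilde R)f-4R^2 .
\]
For $\cG$-invariant operators $X,Y$ on $V_a\otimes V_b$, Schur's lemma gives $\tr(X\circ Y)=\tr X\tr Y/d_b$. Moreover $\tr[(X\circ Y)f]=\tr XY$. Taking the trace without and with $f$, we find
\begin{align*}
e&=Am+\sum_bN_b\,m_{ab}^2+2ms-\frac{3\tr R^2}{d^2},\\
e&=As+\sum_bN_b\frac{\tr M_{ab}^2}{d\,d_b}+s^2-\frac{2\tr(R^2f)}{d}.
\end{align*}
Let $\mu=4m-A$ and $\sigma=s-m$, and let $\Delta_\pm$ be the restrictions of $R-m$ to $f=\pm1$. The difference of the two equations is
\begin{equation}
\mu\sigma=\sigma^2+\sum_{b\neq a}N_b\frac{\tr(M_{ab}-m_{ab})^2}{d\,d_b}
+\frac{(nd-2d+3)\tr\Delta_+^2+(nd+2d+3)\tr\Delta_-^2}{d^2}. \label{key}
\end{equation}
All terms on the right are non-negative. For $d=1$ we have $\sigma=0$. For $d\geq2$, the relation $\tr\Delta_\pm=\pm d\sigma/2$ and the Cauchy-Schwarz inequality give $\tr\Delta_\pm^2\geq d\sigma^2/(2d\pm2)$. Hence
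\begin{equation}
\mu\sigma\geq\frac{d^2+nd+4}{d^2-1}\,\sigma^2. \label{musig}
\end{equation}

\emph{Step 3: Flavour-changing perturbations.} By \Eqref{pot}, stability requires
\begin{equation}
h(D)=A\tr D^2+8\tr[K(D\circ D)]-8\tr(KD^2)\geq0
\end{equation}
for every $\cG$-invariant perturbation $D$ of $K$. Let $E=|1\rangle\langle2|$ act on a multiplicity space, and let $p=\frac12(1+f)$. We first take $D=p\otimes(E\otimes E+E^\dagger\otimes E^\dagger)$ in the $aa$ block. Then $D\circ D=\frac14(d+2+f)\otimes(E\otimes E^\dagger+E^\dagger\otimes E)$, and
\[
\tr D^2=d(d+1),\qquad \tr(KD^2)=d^2m+ds,\qquad 4\tr[K(D\circ D)]=d^2m+d(d+2)s.
\]
So $h(D)\geq0$ reads
\begin{equation}
(d+1)\mu\leq2(d-2)\sigma. \label{test1}
\end{equation}
Suppose that $\mu>0$. For $d\leq2$ this contradicts \Eqref{test1}. For $d\geq3$ it forces $\sigma>0$, and \Eqref{musig} gives $d^2+nd+4\leq2(d-1)(d-2)$. This means $d\geq n+6$, which \Eqref{hyp} excludes. Thus $\mu\leq0$, and \Eqref{key} implies $\sigma\leq0$. We conclude that $s_a\leq m_{aa}\leq A/4$.

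Next let $a\neq b$, and let $T_a=1_{V_a}\otimes E$ act on species $a$ only. We take $D=YP$ with $Y=T_a\otimes T_b+T_b\otimes T_a+\text{h.c.}$ With $\Pi_a^g$ the projector onto the $g$-th copy of $V_a$,
\begin{align*}
Y^2&=\Pi_a^1\otimes\Pi_b^1+\Pi_a^2\otimes\Pi_b^2+(a\leftrightarrow b),\\
4\,D\circ D&=d_b\,(T_a\otimes T_a^\dagger+T_a^\dagger\otimes T_a)+(\Pi_a^1\otimes\Pi_b^2+\Pi_a^2\otimes\Pi_b^1)F+(a\leftrightarrow b).
\end{align*}
Using $\tr[K(T_a\otimes T_a^\dagger)]=\frac12d_as_a$ and $\tr[K(\Pi_a^g\otimes\Pi_b^{g'})]=\frac12d_ad_bm_{ab}$, we obtain
\[
h(D)=2d_ad_b\,(A+s_a+s_b-6m_{ab}).
\]
Hence $m_{ab}\leq A/4$ as well, and \Eqref{trK} gives
\begin{equation}
\tr K\leq\tfrac14A\tr P. \label{upper}
\end{equation}

\emph{Step 4: Comparison with the marginal fixed point.} If $A<0$, \Eqref{upper} implies $h(P)=A\tr P+2(N-1)\tr K<0$, which contradicts stability.

For $A\geq0$, consider $K_c=\frac14AP$. It is a fixed point for the source $e_c=(N+3)A^2/16$, and $A\leq4x$ means $e\geq e_c$. By the eigenvalues in Result 1, $H_{K_c}\geq0$ on the subspace $w=0$. For $D=K-K_c$, \Eqref{mid} gives
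\[
\tfrac12(H_K+H_{K_c})D=(e-e_c)P,\qquad\text{so}\qquad 0\leq\tfrac12\langle D,(H_K+H_{K_c})D\rangle=(e-e_c)\tr D\leq0,
\]
where the last inequality is \Eqref{upper}. It follows that $H_KD=H_{K_c}D=0$, and therefore $e=e_c$ and $A=4x>0$. The kernel of $H_{K_c}$ is then traceless by Result 1. So \Eqref{upper} is saturated, which requires $m_{ab}=s_a=A/4$ for all $a,b$. Now \Eqref{key} forces $M_{ab}=A/4$, i.e., $K=xP$.

We have shown that a stable fixed point can exist only if $u_*$ is stable. The eigenvalue $A-\nu x$ does occur among the $\cG$-invariant directions; for $\nu=4$ the first perturbation in Step 3 provides it. This proves the second claim. For $A=\nu x$, the point $u_*$ is stable with a marginal direction, so by Step 1 no fixed point is IR attractive. Finally, $A>\nu x$ is equivalent to \Eqref{bound} by \Eqref{sgfp}. \hfill$\square$

\medskip
Some condition on $\cG$ is necessary, as the stability trading in \cite{BER} shows. There the imposed flavour symmetry makes all $n_a=1$. By Result 2, the fixed points that take over are unstable once flavour-violating couplings are admitted. We do not know whether the condition on $d_a$ is optimal.

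As an illustration, insert \Eqref{values} at $\lambda=0$, where $A=2-G/6\pi$. For $\nu=12$ the bound becomes
\begin{equation}
G<\frac{12\pi\sqrt{N+11}}{9\sqrt5+\sqrt{N+11}},
\end{equation}
i.e., $G<5.7$ for $N=2$ and $G<10.2$ for the SM. These numbers are only indicative. The anomalous dimension $\eta_\psi=-21G/20\pi$ is large there, and if it is dropped the bound is never reached at $\lambda=0$. On the other hand, the fixed point $(G,\lambda)=(3.3,-4.5)$ for gravity with SM matter, as quoted in \cite{ER}, gives $A\approx2.04$ and $e\approx9\times10^{-5}$. It satisfies \Eqref{bound} by four orders of magnitude.

\section{Restricting the initial conditions}
Fixed points alone do not determine the fate of a trajectory, in particular because the gravitational couplings run. We now follow the flow towards the IR from a cutoff $\Lambda$, with $\tau=\ln(\Lambda/k)$ and a prime denoting $d/d\tau$. Further fields such as gauge bosons add terms that are linear in $u$ or independent of it \cite{GJW,BER}. We therefore consider
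\begin{equation}
u'=-Q(u)+\Phi,\qquad \Phi=-Au+eP-Lu-J,\qquad u(0)=u_0. \label{run}
\end{equation}
Here $A$, $e\geq0$, the linear map $L$ and the source $J$ are arbitrary continuous functions of $\tau$. Let $x(\tau)$ solve $x'=e-Ax-(N-1)x^2$ with $x(0)\geq0$. This solution stays non-negative, and it stays finite because $x'\leq e+|A|x$. For $L=J=0$ it gives an exact trajectory $u=xP$. Thus exactly ${\rm U}(N)$-symmetric initial conditions with $x(0)\geq0$ never lead to a divergence. For general initial conditions we find the following.

\begin{result}
(i) Suppose that $A-12x-\|L\|\geq\gamma>0$ and $\|xLP+J\|\leq\varepsilon\leq\gamma^2/40$ at all scales. Then the region
\begin{equation}
\|u-xP\|\leq\frac{\gamma+\sqrt{\gamma^2-40\varepsilon}}{20} \label{safe}
\end{equation}
is preserved by the flow. If $\varepsilon=0$, every trajectory in its interior satisfies $\|u-xP\|=\mathcal O(k^\gamma)$ for $k\to0$.

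(ii) Suppose that $\|\Phi\|\leq c_1\|u\|+c_0$ with constants $c_0,c_1\geq0$, and that
\begin{equation}
-\langle u_0,Q(u_0)\rangle>4\|u_0\|\,(c_1\|u_0\|+c_0). \label{unsafe}
\end{equation}
Then $u$ diverges at some $\tau\leq4\|u_0\|^2/|\langle u_0,Q(u_0)\rangle|$.
\end{result}

\noindent\emph{Proof.} (i) The deviation $v=u-xP$ obeys $v'=-H_{xP}v-Q(v)-Lv-(xLP+J)$. The eigenvalues in Result 1 hold at any point $xP$, so $H_{xP}\geq A-12x$. With \Eqref{ten},
\[
\|v\|'\leq-\gamma\|v\|+10\|v\|^2+\varepsilon .
\]
The radius in \Eqref{safe} is the larger zero of the right-hand side. Both claims follow by comparison with the corresponding differential equation.

(ii) Write $u=r\hat u$ with $\|\hat u\|=1$, and let $\omega=-\langle\hat u,Q(\hat u)\rangle$. With $\perp$ denoting the component orthogonal to $\hat u$, we have $\hat u'=-rQ(\hat u)^\perp+\Phi^\perp/r$. Since the gradient of $\langle u,Q(u)\rangle$ is $3Q(u)$,
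\begin{equation}
r'=\omega r^2+\langle\hat u,\Phi\rangle,\qquad
\omega'=3r\|Q(\hat u)^\perp\|^2-\frac3r\langle Q(\hat u)^\perp,\Phi^\perp\rangle\geq-\frac{3\|\Phi^\perp\|^2}{4r^3}. \label{polar}
\end{equation}
Condition \eqref{unsafe} says that $\phi=c_1+c_0/r_0<\omega_0r_0/4$. As long as $r\geq r_0$ and $\omega\geq\omega_0/2$, we have $\|\Phi\|\leq\phi r$ and hence $r'\geq\omega_0r^2/4$. The total decrease of $\omega$ is then at most
\[
\int_{r_0}^\infty\frac{3\phi^2}{4r}\,\frac{4\,dr}{\omega_0r^2}=\frac{3\phi^2}{2\omega_0r_0^2}<\frac{3\omega_0}{32}.
\]
So both conditions persist, and $r$ diverges no later than $\tau=4/(\omega_0r_0)$. \hfill$\square$

\medskip
For example, take \Eqref{values} with $L=J=0$ and any running within $0\leq G\leq\pi$ and $\lambda\leq0$. Then $0<z_2\leq z_0\leq1$, which gives $A\geq11/6$ and $e\leq5/64$. The interval $0\leq x\leq1/20$ is preserved, and we can choose $\gamma=6/5$. Thus no initial condition with $\|u_0\|\leq0.12$ leads to $\chi$SB, for any number of fermions and any flavour structure.

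Beyond the bound \eqref{bound}, the situation is reversed.

\begin{result}
Assume \Eqref{hyp}, let $A$ and $e>0$ be constant with $A<\nu x$ at the fixed point \eqref{sgfp}, and let $L=J=0$. Then the trajectory is unbounded for Lebesgue-almost every $\cG$-invariant $u_0$. If $A>0$, it diverges at a finite $\tau$. The divergence persists for running coefficients that approach these values as $k\to\infty$: for almost every $u_0$ there is a $T$ such that, for all sufficiently large $\Lambda$, the flow diverges at some $\tau\leq T$.
\end{result}

\noindent\emph{Proof.} A bounded trajectory of a real-analytic gradient flow converges to a fixed point \cite{Loj}. By Result 2, every fixed point has a relevant direction. By the centre-stable manifold theorem \cite{Shub}, each one therefore has a neighbourhood in which the orbits that stay forever lie on a submanifold of positive codimension. As in \cite{PP}, we cover the set of fixed points by countably many such neighbourhoods. The flow maps are local diffeomorphisms, so the initial conditions of bounded trajectories form a null set.

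Now let $A>0$ and $b=e\|P\|$, and consider an unbounded trajectory. We use a variant of the energy argument for blow-up \cite{Levine}. Since $\cE$ decreases towards the IR, \Eqref{pot} gives
\[
\omega r\geq\frac{3A}2-\frac{3b}r-\frac{3\cE(u_0)}{r^2}.
\]
We can thus choose $r_1>\|u_0\|$ with $r_1^2\geq3b^2/A^2$ such that $\omega r\geq4A/3$ and $r'\geq Ar/4$ whenever $r\geq r_1$. Once the trajectory has reached $r_1$, the radius grows at least exponentially, so $\int r^{-3}d\tau\leq4/(3Ar_1^3)$ over the rest of the flow. As $\|\Phi^\perp\|\leq b$, \Eqref{polar} implies that from then on
\[
\omega\geq\frac{4A}{3r_1}-\frac{b^2}{Ar_1^3}\geq\frac A{r_1}.
\]
Because $r\to\infty$, the trajectory enters the open region \eqref{unsafe} with $c_1=A+1$ and $c_0=b+1$ after a finite RG time. It then diverges by Result 3.

For running coefficients and $\Lambda\to\infty$, the right-hand side of \Eqref{run} converges to the autonomous one, uniformly for bounded $\tau$ and $u$. For large $\Lambda$ the trajectory therefore enters the same open region, and Result 3 applies again. \hfill$\square$

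\medskip
In conclusion, the pointlike four-fermion flow protects light fermions against arbitrary small flavour violation when gravity obeys the bound \eqref{bound}. In this regime the shifted Gaussian fixed point is the only fully predictive UV completion, and \Eqref{safe} gives initial conditions that any other UV completion may safely produce. Beyond the bound, asymptotic safety remains possible, but for the SM the shifted Gaussian fixed point has at least 924 relevant four-fermion directions. A UV completion with a long scaling regime at such couplings has to tune its initial conditions, or to protect them by a symmetry, if its fermions are to be light.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Eichhorn} Eichhorn A 2011 Observable consequences of quantum gravity: Can light fermions exist? arXiv:1109.3784
\bibitem{EG} Eichhorn A and Gies H 2011 {\it New J. Phys.} {\bf 13} 125012 (arXiv:1104.5366)
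\bibitem{AS} Weinberg S 1979 in {\it General Relativity: An Einstein Centenary Survey} (Cambridge University Press) p 790; Reuter M 1998 {\it Phys. Rev.} D {\bf 57} 971
\bibitem{MP} Meibohm J and Pawlowski J M 2016 {\it Eur. Phys. J.} C {\bf 76} 285 (arXiv:1601.04597)
\bibitem{EH} Eichhorn A and Held A 2017 {\it Phys. Rev.} D {\bf 96} 086025 (arXiv:1705.02342)
\bibitem{BES} de Brito G P, Eichhorn A and Schiffer M 2021 {\it Phys. Lett.} B {\bf 815} 136128 (arXiv:2010.00605)
\bibitem{BER} de Brito G P, Eichhorn A and Ray S 2023 Light fermions in color: why the quark mass is not the Planck mass, arXiv:2311.16066
\bibitem{EGR} Eichhorn A, Gessner M and Ray S 2026 The fermion sector of the SMEFT from asymptotically safe gravity, arXiv:2607.18398
\bibitem{GM} Gies H and Martini R 2018 {\it Phys. Rev.} D {\bf 97} 085017
\bibitem{HPY} Hamada Y, Pawlowski J M and Yamada M 2021 {\it Phys. Rev.} D {\bf 103} 106016
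\bibitem{Wetterich} Wetterich C 1993 {\it Phys. Lett.} B {\bf 301} 90
\bibitem{ER} Eichhorn A and Ray S 2023 Suppression of proton decay in quantum gravity, arXiv:2304.06759
\bibitem{GJW} Gies H, Jaeckel J and Wetterich C 2004 {\it Phys. Rev.} D {\bf 69} 105008
\bibitem{BCER} Brenner L, Chikkaballi A, Eichhorn A and Ray S 2024 Crossing the desert: Towards predictions for SMEFT coefficients from quantum gravity, arXiv:2407.12086
\bibitem{WZ} Wallace D J and Zia R K P 1974 {\it Phys. Lett.} A {\bf 48} 325
\bibitem{count} Alonso R, Jenkins E E, Manohar A V and Trott M 2014 {\it JHEP} 04 159; Henning B, Lu X, Melia T and Murayama H 2017 {\it JHEP} 08 016
\bibitem{Michel} Michel L 1984 {\it Phys. Rev.} B {\bf 29} 2777; see also Rychkov S and Stergiou A 2018 arXiv:1810.10541
\bibitem{Loj} \L ojasiewicz S 1984 Sur les trajectoires du gradient d'une fonction analytique, in {\it Seminari di Geometria 1982--1983} (Universit\`a di Bologna) p 115
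\bibitem{Shub} Shub M 1987 {\it Global Stability of Dynamical Systems} (Springer) Theorem III.7
\bibitem{PP} Panageas I and Piliouras G 2016 arXiv:1605.00405
\bibitem{Levine} Levine H A 1973 {\it Arch. Rational Mech. Anal.} {\bf 51} 371
\end{thebibliography}

\end{document}
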